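# Normalization for classical arithmetic with shared corecursion: a counterexample, a repair, and an impredicative extension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miquey's normalization theorem for dLPA^ω is false as stated: we give a closed proof of 0=0 whose evaluation is infinite. We change the evaluation of cofixpoints and prove normalization for all positive coinductive formulas, with impredicative quantification over predicates added. We also prove that the computed witnesses are correct. The programs for countable and dependent choice need no change. Finally, we show that the proposed reduction of the consistency of dLPA^ω to that of second-order arithmetic is impossible.

## 1. Previous work and results

Herbelin [H] introduced dPA^ω, a classical arithmetic in finite types with strong existentials. It proves countable choice (AC_N) and dependent choice (DC) using lazy, shared streams. Miquey [M] reformulated it as the sequent calculus dLPA^ω. His main theorem states that every typed command normalizes and that the calculus is consistent. I know of no later strengthening or correction of this theorem.

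Related results concern other calculi or other programs.

- Miquey and Herbelin [MH] treat second-order call-by-need with control, without cofixpoints.
- Variants of bar recursion realize AC_N and DC [BBC, BO, K1], and System F with bar recursion is strongly normalizing [B2].
- Krivine [K2] realizes full choice using parallel instructions.
- Ariola, Downen and Herbelin [ADH] program countable choice using coiteration and control.

Two questions are left open in [M]. Appendix E asks for a proof of adequacy when coinductive formulas are interpreted as greatest fixed points. The conclusion asks for a reduction of the consistency of dLPA^ω to that of second-order arithmetic, PA2.

**Theorem A.** There is a closed dLPA^ω proof of 0=0 whose evaluation does not terminate. Its only cofixpoint is a guarded stream.

Any improvement of the normalization theorem must therefore restrict the typing or change the evaluation. Section 4 gives a new evaluation rule for cofixpoints. It also defines a dependent calculus dPA₂^ω with classical control, strong existentials, and impredicative quantification over predicates on every finite type. Its coinductive formulas may be nested and need not be strictly positive.

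**Theorem B.** Evaluate cofixpoints by the new rule. The *choice streams* of §4, which include those used for AC_N and DC, may keep the original rule. Then:

1. Every typed proof of dPA₂^ω, open or closed, terminates. The number of machine steps stays bounded even if they are interleaved with arbitrary reductions of subcommands.
2. There is no closed proof of ⊥ in dPA₂^ω.
3. Running a closed dPA₂^ω proof of ∃x^N.t=u outputs a numeral n such that t[n/x]=u[n/x] is true.
4. Statement 1 also holds for every typed closure of dLPA^ω, and of its extension by predicate quantifiers.

The proof interprets coinductive formulas as greatest fixed points. This answers the first question for the new rule. By Theorem A, no interpretation that yields normalization is adequate for the unrestricted original rule.

**Theorem C.** PA2+Con(PA2) does not prove Con(dLPA^ω). Moreover, a proof using only the original AC_N stream computes a numerical function that is not representable in System F.

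**Conventions and scope.** We type cofixpoints with a predicate variable, as in [M, §4]. Terms are evaluated by the same machine as proofs, as in [M, §3]. The delimiter t̂p, which serves in [M] to preserve typability, is read as an ordinary covariable. Statements B.2 and B.3 use two restrictions on dependency, given in §4; B.4 needs neither. We prove correctness semantically and do not claim syntactic subject reduction for the new rule. The metatheory is ZFC.

## 2. The machine

A store in [M] contains values, contexts and pending fixpoints. We substitute away the values and contexts. The pending cells are written to the left of the command, oldest first.

```
V ::= a | n | refl | (V,V) | ι₁V | ι₂V | λ_g a.p            values
p ::= V | μα.c                                              programs
f ::= p·e | S·e | μ̃(a,b).c | μ̃[a.c ; b.c'] | μ̃=.c
      | μ̃[0.c ; Sa.c'] | [] | out                           forcing contexts
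e ::= f | α | μ̃a.c                                          contexts
c ::= ⟨p ∥ e⟩ | [a:=p]c                                     commands
```

The function λ_g a.p may call itself by the name g, which we omit when it is unused. Let Σ range over sequences of cell binders. The following rules apply under any prefix of such binders, with the usual renaming of bound variables.

```
⟨μα.c ∥ e⟩        →  c[e/α]
⟨V ∥ μ̃a.c⟩        →  c[V/a]
⟨F ∥ q·e⟩         →  ⟨q ∥ μ̃a.⟨p[F/g] ∥ e⟩⟩        (F = λ_g a.p)
⟨n ∥ S·e⟩         →  ⟨n+1 ∥ e⟩
[a:=p] Σ ⟨a ∥ f⟩  →  ⟨p ∥ μ̃a.Σ⟨a ∥ f⟩⟩            (force)
```

In addition, a pair, injection, refl or numeral facing its pattern-matching context reduces to the selected branch, with the components substituted. The contexts [] and out have no rule of their own.

Natural deduction is given by macros, as in [M, §2.5]:

```
let a=p in q := μα.⟨p ∥ μ̃a.⟨q ∥ α⟩⟩       p q := μα.⟨p ∥ q·α⟩
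catch_α p := μα.⟨p ∥ α⟩                   throw α p := μ_.⟨p ∥ α⟩
S t := μα.⟨t ∥ S·α⟩                       lazy p := μα.[a:=p]⟨a ∥ α⟩
```

The macros split, dest, case, subst and exfalso use the corresponding forcing contexts. The operations wit and prf are the two projections. A constructor applied to non-values evaluates its arguments from left to right by let.

Up to administrative steps, the fixpoint rules of [M] are those of

```
fix^t_{ax}[p₀ ; p_S] :=
   (λ_g z. lazy μα.⟨z ∥ μ̃[0.⟨p₀ ∥ α⟩ ; Sx.⟨let a = g x in p_S ∥ α⟩]⟩) t

cofix^t_{bx}[p] := (λ_b x. lazy p) t                 (original rule)
```

The recursor on terms is defined like fix, without lazy.

## 3. Proof of Theorem A

This section uses only the syntax and reduction rules of [M, Figures 1 and 2], with no delimited continuations. We correct the evident misprint ⟨V∥a⟩ to ⟨V∥f⟩ in the lookup rule.

We display closures with stored values and contexts substituted away. A lookup of a value or context leaves the display unchanged. Each displayed step is performed by the original machine after finitely many lookups. The machine is deterministic, so it suffices to exhibit an infinite displayed run.

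Put

B = (∀m^N.⊥) ∨ (∃m^N.0=0),  Str = ν⁰_{Xx}(X(0)∧B).

Thus Str ≡ Str∧B, with the tail in the first component. Define

```
yes(m) = ι₂(m,refl)                               : B
H      = μα.⟨ι₁(λm.μβ.⟨yes(m) ∥ α⟩) ∥ α⟩          : B
σ      = cofix⁰_{bx}[(μβ.⟨b ∥ 0·β⟩, H)]           : Str
```

For k:∀m.⊥, j:N, s:Str, and a covariable γ accepting 0=0, define

```
Ask(k,j)  = μ̃(r,h).⟨h ∥ μ̃[_.⟨k ∥ S(j)·[]⟩ ; u.⟨u ∥ μ̃(m,_).⟨k ∥ m·[]⟩⟩]⟩
Drop(s,j) = fix^j_{cx}[s ; μβ.⟨c ∥ μ̃(r,h).⟨r ∥ β⟩⟩]
Go(s,j)   = ⟨Drop(s,j) ∥ μ̃(r,h).⟨h ∥ μ̃[k.⟨r ∥ Ask(k,j)⟩ ; _.⟨refl ∥ γ⟩]⟩⟩
κ₀        = μ̃s.⟨s ∥ μ̃(r,h).⟨h ∥ μ̃[_.Go(s,0) ; u.⟨u ∥ μ̃(j,_).Go(s,j)⟩]⟩⟩
```

The contexts Ask(k,j) and κ₀ accept Str, and Drop(s,j) has type Str. Hence μγ.⟨σ∥κ₀⟩ is a closed proof of 0=0.

For a context κ and a value V, put

k(κ,V) = λm.μβ.⟨yes(m) ∥ μ̃h.⟨(V,h) ∥ κ⟩⟩.

Then

(1) ⟨k(κ,V) ∥ n·[]⟩ →⁺ ⟨(V,yes(n)) ∥ κ⟩.

Forcing σ allocates the tail first and then runs H. So, for κ = μ̃r.⟨r∥f⟩,

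(2) [r:=σ]⟨r∥f⟩ →⁺ [r′:=σ]⟨(r′, ι₁k(κ,r′)) ∥ κ⟩.

Define

```
κ_{j+1} = μ̃r.⟨r ∥ Ask(k(κ_j,r), j)⟩
N_j     = (r, ι₁k(κ_j,r))
E_j     = [r:=σ]⟨N_j ∥ κ_j⟩
```

By (2), ⟨σ∥κ₀⟩ →⁺ E₀. We show that E_j →⁺ E_{j+1}.

Let V=(V′,h). By (1), ⟨V∥κ_{i+1}⟩ reduces to ⟨(V,yes(n))∥κ_i⟩. Here n=i+1 if h is a left injection, and n=m if h=yes(m). Applying this j times gives

E_j →* [r:=σ]⟨W_j ∥ κ₀⟩,

where W_j is N_j wrapped j times by V ↦ (V,yes(j)). Whether j=0 or j>0, the context κ₀ then reaches Go(W_j,j).

By induction on i≤j, forcing Drop(W_j,i) removes i explicit pairs. It does not force r, and it leaves no new pending cell. Hence Go(W_j,j) inspects N_j and reaches

[r:=σ]⟨r ∥ Ask(k(κ_j,r),j)⟩.

Forcing r now captures exactly κ_{j+1}, so (2) gives E_{j+1}. ∎

The proof in [M] interprets ν through its finite approximations. Its conversion case needs this interpretation to be a fixed point, which Appendix E of [M] leaves unproved. The consumer κ₀ reads to a depth that has no bound in advance.

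Operationally, the tail cell lies outside the continuation captured by H, so it survives backtracking to the head. The new rule prevents this.

## 4. The calculus and the new rule

### Typing

Types are T ::= N | T→T. Terms are the explicitly typed terms of System T, together with wit p. Formulas are

A ::= ⊥ | t=u | X(t) | A∧A | A∨A | Πa:A.A | ∀x^T.A | ∃x^T.A | ν^t_{Xx}A | ∀X.A.

In ν^t_{Xx}A, the variable X must be positive in A. The first restriction is that a product in A whose domain contains X must be non-dependent.

The *pure* proofs play the role of the NEF proofs of [H, M]. They include variables, refl and all abstractions. They are closed under pairs, injections, let, split, dest, case, prf and fix. The second restriction is that cofix is not pure.

We allow B[p/a] only if p is pure or a is not free in B. With the usual eigenvariable conditions, the rules are as follows.

- Declared variables have their declared types, and refl:t=t.
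- Pairs (p,q) and (t,p), injections, and abstractions have the usual introduction rules. An abstraction λ_.p introduces ∀X.A.
- Applications have types p q:B[q/a], p t:A[t/x], and p refl:A[P/X]. The predicate P may be defined by any formula.
- From p:A and a:A ⊢ q:B, infer (let a=p in q):B[p/a].
- The eliminators split, dest and case conclude B[p/a] from branches of types B[(a₁,a₂)/a], B[(x,a₁)/a] and B[ι_i a_i/a], respectively.
- For pure p:∃x^T.A, infer wit p:T and prf p:A[wit p/x].
- From p:t=u and q:A[t/x], infer subst p q:A[u/x]. From p:⊥, infer exfalso p:A.
- If α accepts A and p:A, then throw α p has any type. Also catch_α p:A, discharging α.
- From t:N, p₀:A[0/x] and x:N, a:A ⊢ p_S:A[Sx/x], infer fix^t_{ax}[p₀;p_S]:A[t/x].
- From t:T and X, x:T, b:∀y^T.X(y) ⊢ p:A, infer cofix^t_{bx}[p]:ν^t_{Xx}A.
- From p:A and A≡B, infer p:B.

Conversion ≡ is the congruence generated by the β- and recursion equations for terms and pure proofs, together with

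(0=St) ≡ (St=0) ≡ ⊥,  (St=Su) ≡ (t=u),  ν^t_{Xx}A ≡ A[t/x][ν^y_{Xx}A/X(y)].

A *choice stream* is a cofixpoint of one of the following two forms, where q and u are typed without X and b.

| Formula A | Body p | Type of q |
|---|---|---|
| B∧X(u) | (q, b u) | B |
| ∃y.(B∧X(u)) | dest q as (y,c) in (y,(c,b u)) | ∃y.B |

Herbelin's proofs of AC_N and DC [H; M, §2.5] use these two forms. They bind the stream by a non-dependent let and read it by a pure fix. They are therefore proofs of dPA₂^ω.

### Blocks

A *block* is a group of cells that a continuation always captures together. Its cells ℓ_w have addresses w in the set W of finite words of positive integers. We add to the machine:

- values ℓ_w, and *templates* {h₁:=p₁,…,h_n:=p_n}V for n≥0, which bind the h_i in V only;
- cell binders [ℓ:=M], where M is a finite map from W to programs;
- contexts upd(ℓ,M,w,c), which bind ℓ in c.

The two new rules are

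```
[ℓ:=M] Σ ⟨ℓ_w ∥ f⟩  →  ⟨M(w) ∥ upd(ℓ,M,w,Σ⟨ℓ_w ∥ f⟩)⟩

⟨{h_i:=p_i}_i V ∥ upd(ℓ,M,w,c)⟩  →  [ℓ := M[wi↦p_i]_i] c[ V[ℓ_{wi}/h_i]_i / ℓ_w ]
```

Put open p := μα.[ℓ:=(ε↦p)]⟨ℓ_ε∥α⟩.

### The new rule for cofix

Inside the body of a cofixpoint, the recursive call b y will simply return y. After the body returns, these results are turned into cells of the same block.

Consider cofix^t_{bx}[p]:ν^t_{Xx}A, with bound variables renamed apart. Call X, and every variable bound by a ν in A, *active*. For each subformula C, define a program co_C(v) that returns a template. The first applicable line is used.

| C | co_C(v) |
|---|---|
| no free active variable | {}v |
| Y(t) | g_Y v |
| C₁∧C₂ | split v as (v₁,v₂) in {h₁:=co_{C₁}(v₁), h₂:=co_{C₂}(v₂)}(h₁,h₂) |
| C₁∨C₂ | case v of [v_i. {h:=co_{C_i}(v_i)} ι_i h], i=1,2 |
| ∃y.C₁ | dest v as (y,v₁) in {h:=co_{C₁}(v₁)}(y,h) |
| ν^t_{Yy}C₁ | (λ_{g_Y} v.{h:=co_{C₁}(v)}h) v |
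| ∀y.C₁, ∀Z.C₁, Πa:C₀.C₁ | {} λa. let a′=I(a) in let v₁=v a′ in open co_{C₁}(v₁) |

In the last line, I(a) is open co_{C₀}(a) if C is a product whose domain has a free active variable. Otherwise I(a)=a. The new rule is

```
cofix^t_{bx}[p] :=
   let x = t in open ((λ_{g_X} x. let v = p[λy.y/b] in {h:=co_A(v)}h) x)
```

It depends only on the shape of A, not on the terms occurring in A.

## 5. A model that counts steps

Proving termination through totality in a domain model follows Plotkin [P] and Berger [B2]. Interpreting a pending cell as an aborting value adapts [BBC, BO]. We also count steps, in the spirit of Sands's improvement theory.

Let R=ℕ∪{∞}, ordered by r⊑r′ iff r≥r′. This is a cpo with least element ∞, and its ascending chains stabilize. Take the standard solution [SP] of

D ≅ (ℕ + 1 + D² + D + D + [D→Comp] + R + ∐_n Compⁿ×[Dⁿ→D])_⊥,

where Comp=[[D→R]→R] and all function spaces are continuous. The summands are written n, refl, (d,d′), ι₁d, ι₂d, fun g, ab(r) and tpl(m₁,…,m_n;φ).

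An environment η sends variables into D, covariables into [D→R], and block names into D^W. We suppress it when possible.

Values denote elements val(V) of D in the evident way. Recursive functions are least fixed points. A template denotes tpl(⟦p₁⟧,…,⟦p_n⟧;φ), where φ is val(V) as a function of the h_i. Put

```
⟦V⟧(k) = k(val V)           ⟦μα.c⟧(k) = ⟦c⟧η[α↦k]
⟦α⟧ = η(α)                  ⟦μ̃a.c⟧(d) = ⟦c⟧η[a↦d]
⟦⟨p∥e⟩⟧ = 1 + ⟦p⟧(⟦e⟧)
⟦[a:=p]c⟧ = K(ab(1+⟦p⟧(K))),  where K = ⟦μ̃a.c⟧.
```

Every forcing context sends ab(r) to r. A pattern-matching context sends a matching constructor to the denotation of the selected branch. Fix a set G⊆ℕ of accepted outputs, and put

```
⟦q·e⟧(fun g) = 1 + ⟦q⟧(d ↦ 1+g(d)(⟦e⟧))
⟦S·e⟧(n) = 1 + ⟦e⟧(n+1)
⟦out⟧(n) = 0   if n∈G.
```

In all other cases a forcing context returns ∞.

For m∈Comp^W and K∈[D^W→R], define Blk and U as the least solution of

```
Blk(m,K) = K( w ↦ ab(1 + m_w(U(m,K,w))) )
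U(m,K,w)(tpl(m'₁,…,m'_n;φ)) = Blk(m[wi↦m'_i]_i, K∘sub_{w,φ})
```

Here sub_{w,φ}(δ)=δ[w↦φ(δ_{w1},…,δ_{wn})], and U returns ∞ on non-templates. Both functions are continuous.

Let m=⟦M⟧, extended by ⊥, and let K(δ)=⟦c⟧η[ℓ↦δ]. Then [ℓ:=M]c denotes Blk(m,K), and upd(ℓ,M,w,c) denotes U(m,K,w).

**Lemma 1.** If c→c′, then ⟦c⟧η ≥ 1+⟦c′⟧η for every η. Reducing an arbitrary subcommand never increases the denotation numerically.

*Proof.* First take a rule with no surrounding prefix. For all rules except the two forcing rules, equality follows from the definitions and the substitution lemma.

Each cell binder evaluates its body in an extension of the environment. Hence Σ⟨a∥f⟩ denotes 1+r whenever a denotes ab(r), and likewise for ℓ_w. In both forcing rules, r is by definition the denotation of the reduct. So equality holds there too.

Next we add a surrounding binder. Suppose K≥1+K′ pointwise, so that K⊑K′. Monotonicity gives

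K(ab(1+m(K))) ≥ 1+K′(ab(1+m(K))) ≥ 1+K′(ab(1+m(K′))).

The same calculation applies to Blk, because U is monotone in K. The last assertion of the lemma follows from the monotonicity of all semantic clauses. ∎

Let η₀ send free variables to ab(0) and free covariables to the constant function 0.

**Corollary 2.** If ⟦c⟧η₀ is finite, then c terminates. Its final command returns to a free covariable, forces a free variable, or is Σ⟨n∥out⟩ with n∈G.

*Proof.* Termination follows from Lemma 1. Every other irreducible command denotes ∞. ∎

For S⊆D, define

```
¬S  = {k : k(d)<∞ for all d∈S}
¬¬S = {m : m(k)<∞ for all k∈¬S}
Ab  = {ab(r) : r<∞}
```

The definitions give two principles.

**Sequencing.** If ⟦p⟧∈¬¬S and ⟦q⟧η[a↦d]∈¬¬S′ for all d∈S, then ⟦let a=p in q⟧∈¬¬S′. The same holds for each destructor. There only d∉Ab needs checking, since forcing contexts are finite on Ab.

**Laziness.** If Ab⊆S and ⟦p⟧∈¬¬S, then ⟦lazy p⟧∈¬¬S. Indeed, for K∈¬S the value ab(1+⟦p⟧(K)) lies in Ab.

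## 6. The block lemma

Let |N|=ℕ, and let |T→T′| be the set of all functions from |T| to |T′|. Let 𝕋 be the set of finite and infinite trees built from pairing, ι₁ and ι₂. Their leaves are a symbol ∗ or elements of the sets |T|. A tree will record the witnesses carried by a proof.

A *game* has a set of positions q, each with a code m_q∈Comp and a set of moves (φ,ψ;q₁,…,q_n). In a move, φ:Dⁿ→D is continuous. The map ψ:𝕋ⁿ→𝕋 is a constant, is the identity, or places its arguments under a constructor. We require

(3) m_q ∈ ¬¬{tpl(m_{q₁},…,m_{q_n};φ) : (φ,ψ;q₁,…,q_n) is a move from q}.

A *play* θ from q is a possibly infinite tree of moves. Its root address ε has position q. Each *expanded* address w carries a move from its position q_w, and this move assigns positions to w1,…,wn. The addresses that have a position but are not expanded form the *frontier*.

An *outcome* from q is a pair (s_ε,d_ε) obtained from a play as follows. At the frontier, choose any s_w∈𝕋 and d_w∈Ab. At expanded addresses require

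s_w=ψ_w(s_{w1},…,s_{wn}),  d_w=φ_w(d_{w1},…,d_{wn}).

Take the least solution for d and any solution for s. A solution for s exists: put ∗ along infinite chains of identities and unfold the other equations.

We will use the following inversion property. An outcome (s,d) either has d∈Ab, or arises by applying the ψ and φ of a move to outcomes from its successors.

Let Open(m)(k)=Blk((ε↦m), δ↦1+k(δ_ε)), so that ⟦open p⟧=Open(⟦p⟧).

**Lemma 3.** Open(m_q) ∈ ¬¬{d : (s,d) is an outcome from q for some s}.

The proof is a tree version of Berger's update induction [B1].

*Proof.* Suppose Open(m_q)(k)=∞. We find an outcome (s,d) with k(d)=∞.

For a play θ, let m^θ give the code at each address that has a position, and ⊥ elsewhere. Let v^θ(δ)∈D^W be the least solution of

d_w=φ_w(d_{w1},…,d_{wn}) for expanded w,  d_w=δ_w for all other w.

Put K^θ(δ)=1+k(v^θ(δ)_ε). Call θ *bad* if Blk(m^θ,K^θ)=∞. The play with no expanded address is bad.

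*The union θ of a nonempty chain of bad plays is bad.* Since W is countable, we may assume that the chain is θ₀⊆θ₁⊆⋯. In the system for θ, replace by ⊥ the right-hand side at each address expanded in θ but not in θ_n. Define K_n from this system as above. Then

K_n⊑K_{n+1},  ⊔K_n=K^θ,  K_n⊑K^{θ_n}.

Also, the m^{θ_n} increase to m^θ. By monotonicity, every Blk(m^{θ_n},K_n) is ∞. By continuity, so is Blk(m^θ,K^θ).

By Zorn's lemma there is a maximal bad play θ. Let w be on its frontier, and extend θ to θ′ by any move at w. The addresses wi are not expanded in θ′, so

m^{θ′}=m^θ[wi↦m_{q_i}]_i,  K^{θ′}=K^θ∘sub_{w,φ}.

Since θ′ is not bad, U(m^θ,K^θ,w) is finite on the template of this move. This holds for every move at w. By (3), the value

δ_w=ab(1+m^θ_w(U(m^θ,K^θ,w)))

therefore lies in Ab for every frontier address w.

Use the same formula to define δ at all other addresses. The value d=v^θ(δ)_ε depends only on δ at the frontier, so it is the second component of an outcome. Finally, ∞=Blk(m^θ,K^θ)=1+k(d). ∎

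## 7. Realizability

A *proposition* is a map P:𝕋→𝒫(D) such that Ab⊆P(s) for all s. Write P(·)=⋃_s P(s). Propositions form a complete lattice under pointwise inclusion.

A *valuation* ρ sends x:T into |T| and proof variables into 𝕋. It sends a predicate variable on T to a map from |T| to propositions.

Terms and pure proofs have set-theoretic values |t|ρ∈|T| and |p|ρ∈𝕋, defined by structural recursion. Proof abstractions and refl denote ∗. Constructors, destructors, let and recursion have their ordinary meaning. A destructor applied to a tree of the wrong shape returns ∗; in that case wit returns a fixed element of |T|. These values commute with substitution and satisfy the β- and recursion equations.

We define sets T°(z) for z∈|T|, and propositions A^ρ. **Ab is added to every set below.** Trees of a shape not listed receive only Ab.

```
N°(n)              = {n}
(T→T')°(F)         = {fun g : g(d)∈¬¬T'°(Fz) whenever d∈T°(z)}
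⊥^ρ(s)             = ∅
(t=u)^ρ(s)         = {refl} if |t|ρ=|u|ρ, and ∅ otherwise
X(t)^ρ             = ρ(X)(|t|ρ)
(A∧B)^ρ((s,s'))    = A^ρ(s) × B^ρ(s')
(A₁∨A₂)^ρ(ι_i s)   = {ι_i d : d∈A_i^ρ(s)}
(∃x^T.A)^ρ((z,s))  = T°(z) × A^{ρ[x↦z]}(s)
(Πa:A.B)^ρ(s)      = {fun g : g(d)∈¬¬B^{ρ[a↦s']}(·) whenever d∈A^ρ(s')}
(∀x^T.A)^ρ(s)      = {fun g : g(d)∈¬¬A^{ρ[x↦z]}(·) whenever d∈T°(z)}
(∀X.A)^ρ(s)        = {fun g : g(refl)∈¬¬A^{ρ[X↦P]}(·) for all P}
```

Finally, (ν^t_{Xx}A)^ρ is the value at |t|ρ of the greatest fixed point of

P ↦ (z ↦ A^{ρ[X↦P, x↦z]}).

This operator is monotone by positivity. By induction on formulas, the interpretation commutes with substitution. Convertible formulas therefore have equal interpretations.

Write (ρ,η)⊨Γ if the following hold for the declarations of Γ:

- η(x)∈T°(ρx) for x:T;
- η(a)∈A^ρ(ρa) for a:A;
- η(α)∈¬A^ρ(·) for α accepting A.

**Proposition 4 (adequacy).** Let (ρ,η)⊨Γ.

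- If Γ⊢t:T, then ⟦t⟧∈¬¬T°(|t|ρ).
- If Γ⊢p:A, then ⟦p⟧∈¬¬A^ρ(·).
- If moreover p is pure, then ⟦p⟧∈¬¬A^ρ(|p|ρ).

The proof is by induction on the derivation and occupies the rest of this section.

### 7.1 Rules other than cofix

Variables, constants, abstractions, catch, throw and conversion follow directly from the definitions.

Constructors, applications and let follow by sequencing. If the argument q is pure, its result realizes the particular tree |q|ρ, and B[q/a]^ρ=B^{ρ[a↦|q|ρ]}. If q is not pure, B does not depend on the tree.

For split, dest, case, wit and prf, a realizer outside Ab forces its tree to have the expected shape. The components of the realizer then realize the components of the tree, and sequencing applies.

For subst, a realizer of t=u outside Ab implies |t|ρ=|u|ρ. For exfalso there is no realizer outside Ab.

For fix and the recursor, first evaluate t. If the result is in Ab, the body is finite on every continuation. Otherwise the result is the numeral n=|t|ρ, and we use induction on n and sequencing. For fix, apply laziness in both cases.

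### 7.2 Choice streams with the original rule

Let P be the greatest fixed point interpreting the stream formula. Let L(e) be the denotation of lazy p at x=e, with b bound recursively. We show that L(e₀)∈¬¬P(z₀)(·) for all e₀∈T°(z₀).

Suppose instead that k₀∈¬P(z₀)(·) and L(e₀)(k₀)=∞. We construct a sequence satisfying

e_n∈T°(z_n),  k_n∈¬P(z_n)(·),  L(e_n)(k_n)=∞.

Since k_n is finite on Ab, the body p at x=e_n returns ∞ on 1+k_n. Apply the induction hypotheses for q and then for u. They give a realizer h of B, a next index z_{n+1}, and e_{n+1}∈T°(z_{n+1}), such that

L(e_{n+1})(k_{n+1})=∞,  where k_{n+1}=c_n+k_n∘φ_n.

Here c_n is a finite constant. In the first stream form, φ_n(d)=(h,d). In the second, φ_n(d)=(e,(h,d)), where e realizes the chosen witness y. By the fixed point equation, φ_n maps P(z_{n+1})(·) into P(z_n)(·). So the invariant is preserved.

Put d_n=⊔_j φ_n(⋯φ_{n+j}(⊥)⋯). Let s_n be the corresponding infinite tree of witnesses. Together with Ab, the triples (z_n,s_n,d_n) define a post-fixed point of the operator for P. Hence d₀∈P(z₀)(s₀), and k₀(d₀) is finite.

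By continuity, k₀(φ₀(⋯φ_{n−1}(⊥)⋯)) is finite for some n. Then k_n(⊥) is finite, so k_n is finite everywhere. This makes L(e_n)(k_n) finite, a contradiction.

### 7.3 Arbitrary cofixpoints with the new rule

Fix (ρ₀,η)⊨Γ. All valuations below extend ρ₀. For an active variable Y, let A_Y be the body of its binder, with A_X=A. Let χ_C(d) be the denotation of co_C(v) at v=d, with each g_Y given its recursive definition. It does not depend on a valuation.

Put Seed(z)(s)=T°(z) for all s. When X is interpreted by Seed, the function λy.y realizes ∀y.X(y). The induction hypothesis for p therefore gives

(4) ⟦p[λy.y/b]⟧η[x↦d] ∈ ¬¬A^{ρ₀[X↦Seed, x↦z]}(·) for all d∈T°(z).

Define src_X(ρ)=Seed. For any other active Y, let src_Y(ρ) be the greatest fixed point that interprets its binder under ρ. To form ρ⟨Y,z⟩, restrict ρ to the variables in scope outside Y's binder. Then send Y to src_Y(ρ) and its parameter to z.

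Call Y *even* at a subformula occurrence C if the path from Y's binder to C enters an even number of product domains. Otherwise call it *odd*. A valuation ρ is *coherent at C* if ρ(Y)=src_Y(ρ) for all Y even at C.

By positivity, Y is even at every occurrence Y(t). The variables bound outside Y thus have the same parity there as at A_Y. Consequently, if ρ is coherent at Y(t), or at Y's binder, then ρ⟨Y,z⟩ is coherent at A_Y.

**The game.** The positions are triples (C,ρ,d), with ρ coherent at C and d∈C^ρ(·). The code is χ_C(d). We include an extra occurrence X(x), at which X is even, for the initial call. The moves follow the definition of co_C.

1. If C has no free active variable, there is a nullary move returning (s,d) for each s with d∈C^ρ(s).
2. For ∧, ∨ and ∃, there is no move if d∈Ab. Otherwise we move to the components of d, and φ and ψ restore the constructor. For C=∃y^{T′}.C₁ and d=(e,d₁), we allow every z such that e∈T′°(z) and d₁∈C₁^{ρ[y↦z]}(·). The successor is (C₁,ρ[y↦z],d₁), with φ(d′)=(e,d′) and ψ(s)=(z,s).
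3. For Y(t) and ν^t_{Yy}A_Y, there is an identity move to every position (A_Y, ρ⟨Y,|t|ρ⟩, d′).
4. For ∀ and Π, there is one nullary move. It returns ∗ and the function in the template co_C.

Condition (3) is immediate in cases 1, 2 and 4. In case 3 with Y≠X, the code returns the template for d′=d. This is a move by the fixed point equation. For Y=X, condition (3) follows from (4) by sequencing.

Let Out(C,ρ)(s) consist of Ab and all d′ such that (s,d′) is an outcome from some position (C,ρ,d). Put

O_Y(ρ)(z)=Out(A_Y,ρ⟨Y,z⟩).

Lemma 3 gives

(5) Open(χ_C(d)) ∈ ¬¬Out(C,ρ)(·) for every position (C,ρ,d).

It remains to show that outcomes are realizers. Call (ρ,ρ′) *matched at C* if the two valuations agree on all non-active variables, and each active Y in scope satisfies:

- if Y is even at C, then ρ(Y)=src_Y(ρ) and ρ′(Y)=O_Y(ρ);
- if Y is odd at C, then ρ′(Y)=src_Y(ρ′) and ρ(Y)=O_Y(ρ′).

**Claim.** If (ρ,ρ′) is matched at C, then Out(C,ρ)⊆C^{ρ′}.

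We use induction on C, for all matched pairs at once, together with the inversion property of outcomes.

*No free active variable.* Here C^ρ=C^{ρ′}.

*∧, ∨, ∃.* Apply the induction hypothesis to the components.

*Y(t).* The variable Y is even, so Out(C,ρ)⊆O_Y(ρ)(|t|ρ)=C^{ρ′}.

*ν^t_{Yy}A_Y.* For each z, the pair

(ρ⟨Y,z⟩, ρ′[Y↦O_Y(ρ), y↦z])

is matched at A_Y. By the induction hypothesis, O_Y(ρ) is a post-fixed point of the operator determined by A_Y and ρ′. It is therefore contained in the greatest fixed point. Since Out(C,ρ)⊆O_Y(ρ)(|t|ρ), the claim follows.

*∀, or Π with no free active variable in its domain.* An outcome outside Ab is the function of case 4, built from some d∈C^ρ(·). Take an admissible argument, and extend ρ and ρ′ by the same value of the bound variable. Applying d gives a computation in ¬¬C₁^ρ(·). By (5) and the induction hypothesis, sequencing it with open co_{C₁} gives a computation in ¬¬C₁^{ρ′}(·), as required.

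*Πa:C₀.C₁ with a free active variable in C₀.* This product is non-dependent, and the reversed pair (ρ′,ρ) is matched at C₀. For e∈C₀^{ρ′}(·), statement (5) and the induction hypothesis give

Open(χ_{C₀}(e))∈¬¬C₀^ρ(·).

Thus I(a) converts the argument into one that d accepts. We conclude as in the previous case. This proves the claim.

Now apply the claim at A to the pairs

(ρ₀⟨X,z⟩, ρ₀[X↦O_X(ρ₀), x↦z]).

It shows that O_X(ρ₀) is a post-fixed point, so it is contained in the interpretation of ν_{Xx}A.

For d∈T°(z), the outcomes from the initial position (X(x),ρ₀⟨X,z⟩,d) lie in O_X(ρ₀)(z). By (5) and sequencing with t, the new cofixpoint belongs to ¬¬(ν^t_{Xx}A)^{ρ₀}(·). This completes the proof of Proposition 4. ∎

## 8. Proof of Theorem B

**(1)** We have (ρ,η₀)⊨Γ for every valuation ρ. If Γ⊢p:A and α is fresh, adequacy makes ⟦⟨p∥α⟩⟧η₀ finite. By Lemma 1, this number bounds the number of machine steps, even when subcommands are reduced in between.

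**(2)** If p:⊥ were closed, then ⟨p∥[]⟩ would have finite denotation. It contains no free variable, no free covariable and no occurrence of out. This contradicts Corollary 2.

**(3)** Let G be the set of n for which t[n/x] and u[n/x] have equal set-theoretic values. Run

⟨p ∥ μ̃(x,a).⟨a ∥ μ̃=.⟨x ∥ out⟩⟩⟩.

The context is finite on Ab. Consider a realizer (e,d) of ∃x.t=u with witness n. If d∈Ab, the context is finite on it. Otherwise d=refl, so n∈G. Then e∈{n}∪Ab, and the context is again finite. By adequacy and Corollary 2, the run ends by outputting a member of G.

**(4)** Delete from §§6–7 all trees, all indices z, and all terms occurring in formulas. A proposition is then a set containing Ab. Interpret N by Ab together with all numerals. Interpret ⊤, ⊥ and every equation by Ab∪{refl}. Let [] halt on refl with denotation 0.

Convertible formulas still have equal interpretations. Substituting terms or proofs now has no effect on an interpretation. Hence purity, the restriction on dependent products, and the dependency lists of [M] play no role.

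The arguments of §§6–7 apply with these data deleted. The subst case holds because its two formulas have the same interpretation, and exfalso holds by the new clause for []. Recursion is handled by induction on the numeral returned.

It remains to check the sequent rules. Interpret a typed command by a finite denotation, and a context accepting A by membership in ¬A.

- The axioms, cut, μ and μ̃ follow from the definitions of ¬ and ¬¬.
- The left rules are the application and destructor cases above.
- The dependent-mode rules become the ordinary rules.
- Stored values and contexts follow by substitution.
- A stored fix, or a stored original choice stream, is handled by laziness and §§7.1–7.2.
- Any other stored cofix is read as the block opened by the new rule, and is handled by §7.3.

Thus every typed closure has finite denotation under η₀, and Lemma 1 applies. ∎

## 9. Proof of Theorem C

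The theory dLPA^ω has classical logic, induction and AC_N for all its formulas [M, §2.5]. These include coinductive formulas with a parameter of type N→N. We use such a formula to define truth for PA2.

Put the formulas of PA2 in negation normal form. Code a formula φ and an assignment e by a single function z:N→N, representing sets by characteristic functions. Let A(X,z) be the disjunction of the following clauses, each guarded by a test on the outermost symbol of φ.

- For a literal: that literal is true under e.
- For a conjunction or disjunction: the corresponding combination of X(φ₁,e) and X(φ₂,e).
- For a quantifier: the same quantifier, over N or N→N, applied to X(φ₁,e′), where e′ is the updated assignment.

All coding operations are System T terms, and X is positive. Put Sat(z)=ν^z_{Xz}A. Unfolding ν gives Tarski's clauses.

Induction on φ, inside the theory, proves three facts:

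- Sat depends only on φ and on the extensional values of its free variables.
- Sat commutes with negation.
- Sat commutes with substitution.

The logical rules therefore preserve satisfaction under all assignments. The basic arithmetical axioms and the induction axiom are satisfied.

For comprehension, excluded middle gives

∀n ∃i (i=0 ↔ Sat(φ,e[n])).

Then AC_N supplies the required characteristic function. By induction on derivations, dLPA^ω proves that every theorem of PA2 is satisfied.

In particular it proves Con(PA2). By Tarski's clauses, it also proves that this sentence is satisfied. Repeating the induction on derivations gives

dLPA^ω ⊢ Con(PA2+Con(PA2)).

By provable Σ⁰₁-completeness, PA proves Con(dLPA^ω)→π for each Π⁰₁ theorem π of dLPA^ω. So if PA2+Con(PA2) proved Con(dLPA^ω), it would prove its own consistency. This contradicts Gödel's second incompleteness theorem.

For the second assertion, suppose n codes a PA2 proof that a machine e_n is total. Let F(n) code the halting computation of e_n on input n. For other n, put F(n)=0.

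The graph of F is primitive recursive. The soundness statement above proves that F is total. This proof lies in both dLPA^ω and dPA₂^ω. It uses Sat only through unfolding, so its only cofixpoints are AC_N streams. By Theorem B.3, it computes F with the original stream rule.

Every numerical function representable in System F is provably total in PA2 [GLT, Chapter 15]. If F were representable, then so would be the function that sends each such code n to e_n(n)+1, and other inputs to 0. That function differs from every provably total function of PA2, a contradiction. ∎

Theorem C concerns the full calculus. It does not exclude a reduction to PA2 for the fragment PA^ω+DC without coinductive predicates.

## References

- **[ADH]** Z. M. Ariola, P. Downen, H. Herbelin. Proving and computing: the infinite pigeonhole principle and countable choice. arXiv:2603.04006, 2026.
- **[BBC]** S. Berardi, M. Bezem, T. Coquand. On the computational content of the axiom of choice. *J. Symbolic Logic* 63, 1998.
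- **[B1]** U. Berger. A computational interpretation of open induction. LICS 2004.
- **[B2]** U. Berger. Strong normalisation for applied lambda calculi. *LMCS* 1(2), 2005.
- **[BO]** U. Berger, P. Oliva. Modified bar recursion and classical dependent choice. *Logic Colloquium '01*, 2005.
- **[GLT]** J.-Y. Girard, Y. Lafont, P. Taylor. *Proofs and Types*. Cambridge University Press, 1989.
- **[H]** H. Herbelin. A constructive proof of dependent choice, compatible with classical logic. LICS 2012.
- **[K1]** J.-L. Krivine. Bar recursion in classical realisability: dependent choice and continuum hypothesis. CSL 2016; arXiv:1502.00112.
- **[K2]** J.-L. Krivine. A program for the full axiom of choice. *LMCS* 17(3), 2021.
- **[M]** É. Miquey. A sequent calculus with dependent types for classical arithmetic. LICS 2018; extended version arXiv:1805.09542.
- **[MH]** É. Miquey, H. Herbelin. Realizability interpretation and normalization of typed call-by-need λ-calculus with control. FoSSaCS 2018; arXiv:1803.00914.
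- **[P]** G. Plotkin. LCF considered as a programming language. *Theoret. Comput. Sci.* 5, 1977.
- **[SP]** M. Smyth, G. Plotkin. The category-theoretic solution of recursive domain equations. *SIAM J. Comput.* 11, 1982.
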